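\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sO{{\mathcal O}}
\newcommand\sV{{\mathcal V}}
\newcommand\sW{{\mathcal W}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}

\title{Ample tangent bundles along curves without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper takes up the criterion for rational connectedness at the end of Peternell's article [Pe06]: a projective manifold $X$ is rationally connected as soon as $T_X$ is ample on a single curve, of whatever genus. See [Pe06, 5.4], and also [BM16], [KST07], [Go16]. The hypothesis makes sense on any complex manifold, and so does the deformation theory of curves. Moreover, rational curves can now be produced without Mori's reduction modulo $p$, see [D+26], and on compact K\"ahler manifolds, see [Ou25], [LSWZ26]. One may therefore ask whether the criterion holds for all compact complex manifolds, or at least for the simply connected ones.

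Weaker hypotheses have long been known to be insufficient. Hopf manifolds have neither covariant tensors nor rational curves. Blanchard's torus fibrations [Bl56] over an elliptic curve have sections with ample normal bundle and contain no rational curve. In these examples, however, the tangent bundle is not ample on any curve. On twistor spaces it is ample on many curves, but some of those are rational. We show that the criterion fails, and that the least genus of a curve can be prescribed.

\begin{theorem}\label{main}
For every $g\ge 1$ there exist a simply connected compact complex manifold $X$ and a dense Zariski open set $U\subset X$ such that the following holds for all compact Riemann surfaces $C$.
\begin{enumerate}
\item For every non-constant holomorphic map $f:C\to X$, the bundle $f^*T_X$ is ample.
\item If $C$ has genus less than $g$, every holomorphic map $C\to X$ is constant.
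\item If $C$ has genus at least $g$, then $C$ embeds in $X$. Moreover, given distinct points $p_1,\dots,p_r\in C$ and arbitrary points $x_1,\dots,x_r\in U$, there is a non-constant holomorphic map $f:C\to X$ with $f(p_j)=x_j$ for all $j$.
\end{enumerate}
If $X$ is not required to be simply connected, one can take $U=X$.
\end{theorem}

The same construction gives a simply connected $5$-fold without rational curves in which any finite set of general points lies on an elliptic curve with ample restricted tangent bundle (Corollary \ref{five}). We know of no earlier compact complex manifold without rational curves whose tangent bundle is ample on some curve.

The ingredients are classical. We start from Blanchard's family $Z\to\bP^1$ of complex tori, whose Lie algebras form an ample bundle; see [Bl56], [So75], and [Ca04] for torsors under such families. As in the construction of Calabi and Eckmann [CE53], a curve lifts to a torus bundle only if the Chern class vanishes on it, and a surjective Chern class kills the fundamental group of the fibre. Our point is that torsors under Blanchard's family impose homological conditions on curves \emph{without destroying the ampleness of the tangent bundle}. Among these conditions is one which equates the degree of a curve with cup products of $1$-dimensional classes, and this bounds the genus from below. To remove the fundamental group we pass to the associated family of Kummer manifolds, and impose one further condition which keeps all curves away from the exceptional divisors.

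The result is a negative one and says nothing new about projective manifolds. In particular we do not settle its algebraic counterpart, whether in positive characteristic a curve on which $T_X$ is ample forces a very free rational curve; compare [Go16], [JLR26].

\section{Preliminaries}

\noindent{\bf (2.1)} Manifolds are connected unless stated otherwise. A \emph{curve} in a complex manifold is a non-constant holomorphic map from a compact Riemann surface $C$. The genus of $C$ is denoted by $\gamma(C)$. We use freely that a line bundle of degree at least $2\gamma(C)-1$ has no $H^1$, and that a successive extension of line bundles of positive degree on $C$ is ample [Ha66].

\vskip .2cm\noindent
{\bf (2.2)} Fix $k\ge 1$ and put $\sV=\sO_{\bP^1}(1)^{\oplus 2k}$. Let $V\subset H^0(\bP^1,\sV)$ be the real vector space of dimension $4k$ consisting of the sections
$$ s_{a,b}=(az_0+bz_1,\ \bar b z_0-\bar a z_1),\qquad a,b\in\bC^k. $$
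The two linear forms $a_jz_0+b_jz_1$ and $\bar b_jz_0-\bar a_jz_1$ have determinant $-|a_j|^2-|b_j|^2$. Hence a non-zero element of $V$ vanishes nowhere, and the evaluation $V\to\sV_z$ is an isomorphism of real vector spaces for every $z\in\bP^1$.

A lattice $\Lambda\subset V$ therefore acts freely and properly discontinuously by translations on the total space of $\sV$. The quotient is a compact complex manifold $Z$, diffeomorphic to $\bP^1\times V/\Lambda$. It has a holomorphic submersion onto $\bP^1$ whose fibres are the tori $Z_z=\sV_z/\Lambda$. This is Blanchard's family.

\vskip .2cm\noindent
{\bf (2.3)} A \emph{manifold over} $\bP^1$ is a complex manifold $M$ with a holomorphic map to $\bP^1$, always denoted by $\pi$. We write
$$\sV_M=\pi^*\sV,\qquad h=c_1(\pi^*\sO(1)).$$
Thus $T_{Z/\bP^1}=\sV_Z$. The \emph{degree} of a holomorphic map $f:C\to M$ is $d=\int_Cf^*h\ge 0$. We then regard $C$ as a manifold over $\bP^1$ by means of $\pi\circ f$, so that $\sV_C$ is a sum of line bundles of degree $d$.

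\vskip .2cm\noindent
Curves of degree $0$ will be excluded by a genericity argument of a standard kind.

\setcounter{theorem}{3}
\begin{lemma}\label{generic}
If $k\ge2$, the lattice $\Lambda$ can be chosen so that no fibre $Z_z$ contains a curve.
\end{lemma}

\begin{proof}
Consider the natural map
$$\omega:\ {\textstyle\bigwedge^2_\bR} V\to H^0(\bP^1,{\textstyle\bigwedge^2}\sV).$$
The class $\tau\in H_2(Z_z,\bZ)=\bigwedge^2\Lambda$ of a curve in $Z_z$ is non-zero, because $Z_z$ is K\"ahler. It is annihilated by all holomorphic $2$-forms, which means that $\omega(\tau)$ vanishes at $z$. So it suffices to find $\Lambda$ such that $\omega(\tau)$ is nowhere zero for all $0\ne\tau\in\bigwedge^2\Lambda$.

The sections of $\bigwedge^2\sV$ which have a zero form an algebraic set. Hence, for fixed $0\neq\tau\in\bigwedge^2\bZ^{4k}$, the linear maps $A:\bR^{4k}\to V$ for which $\omega((\bigwedge^2A)\tau)$ has a zero form a real algebraic set $B_\tau$. It is a proper subset. Indeed, choose linear forms $l_1,l_2$ with $(l_1\wedge l_2)(\tau)=1$ and put $A=l_1\,s_{e_1,0}+l_2\,s_{e_2,0}$, where $e_1,e_2$ are the first two basis vectors of $\bC^k$. Then $\omega((\bigwedge^2A)\tau)=s_{e_1,0}\wedge s_{e_2,0}$ vanishes nowhere.

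Now take an isomorphism $A$ outside the countably many sets $B_\tau$, and let $\Lambda=A(\bZ^{4k})$.
\end{proof}

Until the end of Section 5, the number $k\ge 1$ and the lattice $\Lambda$ need not be as in this lemma.

\section{A criterion for lifting curves}

\begin{setup}
Fix $s\geq 1$ and put $W=V^{s}$, $\sW=\sV^{\oplus s}$. Let $\Gamma\subset W$ be a lattice contained in $\Lambda_\bQ^{s}$. On a manifold $M$ over $\bP^1$, the constant sheaf $W$ is a subsheaf of $\sW_M$, and we have an exact sequence
$$ 0\to\Gamma\to\sW_M\to\sA_M\to 0. \eqno(*)$$
Here $\sA_M$ is the sheaf of holomorphic sections of the family of tori $\sW_{\pi(m)}/\Gamma$, $m\in M$. The sequence is compatible with pull-back. Multiplication by a suitable integer makes each of these tori a finite covering of $(Z_{\pi(m)})^s$.

We call a class in $H^i(M,W)$ or in $H^i(M,\Gamma)$ \emph{admissible} if its image in $H^i(M,\sW_M)$ is zero.
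\end{setup}

\begin{lemma}\label{adm}
\begin{enumerate}
\item If $L$ is a holomorphic line bundle on $M$ and $w\in W$, then $c_1(L)\otimes w$ is admissible.
\item If $\theta\in H^1(M,W)$ is admissible and $\beta\in H^1(M,\bR)$ is arbitrary, then $\theta\cup\beta$ is admissible.
\item If $q:M'\to M$ is a finite surjective map of manifolds over $\bP^1$ and $q^*c$ is admissible, then so is $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map of sheaves $\bZ\to\sW_M$ sending $1$ to $w$ factors through $\sO_M$, and $c_1(L)$ maps to zero in $H^2(M,\sO_M)$.

(2) The cup product $H^1(M,\sF)\times H^1(M,\bR)\to H^2(M,\sF)$ is functorial in the sheaf of real vector spaces $\sF$. Apply this to $W\to\sW_M$.

(3) By the trace, $\sO_M$ is a direct summand of $q_*\sO_{M'}$. Hence the map $H^i(M,\sW_M)\to H^i(M',\sW_{M'})$ is injective.
\end{proof}

\begin{proposition}\label{torsor}
Let $M$ be a compact manifold over $\bP^1$ and let $c\in H^2(M,\Gamma)$ be admissible. Then there is a compact complex manifold $P$ with a holomorphic submersion $P\to M$ such that:
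\begin{enumerate}
\item The fibre $P_m$ is isomorphic to $\sW_{\pi(m)}/\Gamma$, and $T_{P/M}=\sW_P$.
\item Differentiably, $P\to M$ is a principal $W/\Gamma$-bundle with Chern class $c$.
\item If a holomorphic map $f:C\to M$ lifts to $P$, then $\int_Cf^*c=0$.
\item Conversely, suppose that $\int_Cf^*c=0$ and that $f$ has degree $d\geq 2\gamma(C)-1+r$, where $r\ge0$. Then, for distinct $p_1,\dots,p_r\in C$ and any $x_j\in P_{f(p_j)}$, there is a holomorphic lift of $f$ sending each $p_j$ to $x_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By $(*)$ there is a class $\xi\in H^1(M,\sA_M)$ with coboundary $c$. Represent $\xi$ by a cocycle, and define $P$ by regluing the family of tori by the corresponding translations. Translations act trivially on the Lie algebras, which gives (1). The total space of $\sW_M$ is the trivial real vector bundle $M\times W$. So $(*)$ maps to the corresponding sequence of sheaves of smooth functions with values in $\Gamma$, $W$ and $W/\Gamma$, and this gives (2).

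A map $f$ lifts if and only if $f^*\xi=0$ in $H^1(C,\sA_C)$. In the exact sequence
$$H^1(C,\sW_C)\to H^1(C,\sA_C)\to H^2(C,\Gamma)=\Gamma$$
the class $f^*\xi$ goes to $\int_Cf^*c$, and (3) follows. In the situation of (4) we have $H^1(C,\sW_C)=0$, so a lift exists. We also have $H^1(C,\sW_C(-\sum p_j))=0$. Hence we can translate the lift by a section of $\sW_C$ with arbitrarily prescribed values at the $p_j$.
\end{proof}

\section{Bounding the genus}

\begin{setup}\label{setc}
Fix $g$ with $1\le g\le 2k$. Choose a basis of $\Lambda$ beginning with $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_g$, and let $\lambda_i^*,\mu_i^*$ be the corresponding members of the dual basis.

For $s=1$ and $\Gamma=\Lambda$, a section of $\sA_M$ is the same as a holomorphic map $M\to Z$ over $\bP^1$. Let
$$\delta:H^0(M,\sA_M)\to H^1(M,\Lambda)$$
be the coboundary of $(*)$, and put $\theta=\delta({\rm id}_Z)\in H^1(Z,\Lambda)$. This class is admissible. By naturality, $f^*\theta=\delta(f)$ for every $f:M\to Z$ over $\bP^1$. In particular $\iota^*\theta=-\theta$ for the involution $\iota=-{\rm id}_Z$. We set
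$$\alpha_i=\lambda_i^*(\theta),\qquad\beta_i=\mu_i^*(\theta)\qquad\text{in }H^1(Z,\bZ),$$
$$c_i=\theta\cup\beta_i-h\otimes\lambda_i\ \in H^2(Z,\Lambda).$$
By Lemma \ref{adm}, the class
$$c=(c_1,\dots,c_g)\in H^2(Z,\Lambda^g)$$
is admissible. It is also invariant under $\iota$.
\end{setup}

\begin{lemma}\label{lower}
Let $C$ be a compact Riemann surface, possibly disconnected. Let $f:C\to Z$ be holomorphic of total degree $d>0$, with $\int_Cf^*c=0$. Then the $2g$ classes $f^*\alpha_i,f^*\beta_i$ are linearly independent in $H^1(C,\bQ)$.
\end{lemma}

\begin{proof}
Applying $\lambda_j^*$ and $\mu_j^*$ to the equation $\int_Cf^*c_i=0$ gives
$$\int_Cf^*\alpha_j\cup f^*\beta_i=d\,\delta_{ij},\qquad \int_Cf^*\beta_j\cup f^*\beta_i=0.$$
Suppose that $\sum u_jf^*\alpha_j+\sum v_jf^*\beta_j=0$. Multiplying by $f^*\beta_i$ we find $u_i=0$ for all $i$. Multiplying then by $f^*\alpha_i$ we find $v_i=0$.
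\end{proof}

The fixed locus $\Sigma$ of $\iota$ is the disjoint union of the $2^{4k}$ sections $\Sigma_a$ of $Z\to\bP^1$ given by the elements $a\in\frac12\Lambda/\Lambda$. The next lemma is a converse of Lemma \ref{lower}.

\begin{lemma}\label{exist}
Let $\gamma=\gamma(C)\ge g$. Let $p_1,\dots,p_r\in C$ be distinct and let $y_1,\dots,y_r\in Z$, where $r\ge0$. Then there is a curve $f:C\to Z$ of degree $d\ge2\gamma+1+r$ such that
$$\int_Cf^*c=0,\qquad f(p_j)=y_j,\qquad f^{-1}(\Sigma)\subset\{p_1,\dots,p_r\}.$$
If $r=0$, we may assume in addition that $f$ is an immersion and that $f(p)\neq f(p')$, $f(p)\ne\iota f(p')$ whenever $p\ne p'$.
\end{lemma}

\begin{proof}
By Riemann--Roch there is a map $\varphi:C\to\bP^1$ of some degree $d\ge2\gamma+1+r$ with $\varphi(p_j)=\pi(y_j)$. We regard $C$ as a manifold over $\bP^1$ by means of $\varphi$. Let $a_1,b_1,\dots,a_\gamma,b_\gamma$ be a symplectic basis of $H^1(C,\bZ)$, with $\int_Ca_i\cup b_j=\delta_{ij}$, and put
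$$\rho=\sum_{i=1}^g\,(d\,a_i\otimes\lambda_i+b_i\otimes\mu_i)\ \in H^1(C,\Lambda).$$
Since $H^1(C,\sV_C)=0$, there is a map $f:C\to Z$ over $\bP^1$ with $f^*\theta=\delta(f)=\rho$. Then $f^*\beta_i=b_i$, and
$$\int_Cf^*c_i=\int_C\rho\cup b_i-d\lambda_i=0.$$
Translating $f$ by a section of $\sV_C$ changes neither $\varphi$ nor $\rho$. So we can arrange that $f(p_j)=y_j$.

We are still free to replace $f$ by $f_t=f+t$, where $t\in H=H^0(C,\sV_C(-\sum p_j))$. We use the following consequence of Sard's theorem. If $R$ is a complex space of dimension at most $1$, and $B\subset R\times H$ is an analytic set whose fibres over $R$ have codimension at least $2$ in $H$, then the image of $B$ in $H$ has measure zero.

First take $R=C\setminus\{p_1,\dots,p_r\}$. For $p\in R$ the evaluation $H\to(\sV_C)_p$ is onto. So the condition $f_t(p)\in\Sigma$ defines a countable union of affine subspaces of codimension $2k\ge2$ in $H$. Hence $f_t(R)$ misses $\Sigma$ for almost all $t$.

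Now let $r=0$. Then $H$ maps onto the sections of $\sV_C$ over any divisor of degree $2$. Take
$$R=\{(p,p') : p\ne p',\ \varphi(p)=\varphi(p')\}.$$
For $(p,p')\in R$, each of the conditions $f_t(p)=f_t(p')$ and $f_t(p)=\iota f_t(p')$ has codimension $2k$, and neither can hold if $\varphi(p)\ne\varphi(p')$. So almost all $t$ avoid them. Finally, $df_t$ can vanish only at the finitely many critical points of $\varphi$, and at each of them this defines a proper affine subspace of $H$.
\end{proof}

Let $Y\to Z$ be a manifold given by Proposition \ref{torsor} for $\Gamma=\Lambda^g$ and the class $c$.

\begin{proposition}\label{propY}
\begin{enumerate}
\item If $F:C\to Y$ is a curve of degree $0$, then $C$ has a non-constant map to some $Z_z$.
\item If $F:C\to Y$ is a curve of positive degree, then $\gamma(C)\ge g$ and $F^*T_Y$ is ample.
\item Statement {\rm (3)} of Theorem \ref{main} holds for $X=U=Y$.
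\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be the projection of $F$ to $Z$.

(1) Either $f$ is a curve in a fibre $Z_z$, or $f$ is constant and $F$ is a curve in a finite covering of $(Z_z)^g$.

(2) We have $\int_Cf^*c=0$ by Proposition \ref{torsor}(3), so $2\gamma(C)\ge2g$ by Lemma \ref{lower}. The bundle $T_Y$ has a filtration with quotients $\sV_Y^{\oplus g}$, $\sV_Y$ and $\pi^*T_{\bP^1}$, all of which are ample on $C$.

(3) Apply Lemma \ref{exist} to the images $y_j$ of the $x_j$, and lift the resulting curve by Proposition \ref{torsor}(4). For $r=0$ this gives an embedding.
\end{proof}

\section{Removing the fundamental group}

The genus bound on $Y$ comes from its fundamental group, which maps onto $\Lambda$. We now build a simply connected manifold all of whose curves of positive degree lie in an open set where the same obstruction is present.

\begin{setup}\label{kummer}
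Let $\sigma:\hat Z\to Z$ be the blow-up of $\Sigma$. Since $\iota$ acts by $-1$ on the normal bundle of $\Sigma$, its fixed locus on $\hat Z$ is the exceptional divisor. Hence
$$K=\hat Z/\iota$$
is a compact manifold over $\bP^1$. The quotient map $q:\hat Z\to K$ is a double covering, branched along a divisor $E=\sum E_a$. The components $E_a$ are disjoint, and $q$ maps $\sigma^{-1}(\Sigma_a)$ isomorphically onto $E_a$. Each $E_a$ is a $\bP^{2k-1}$-bundle over $\bP^1$, and $\sO_K(E_a)$ restricts to $\sO(-2)$ on its fibres. Outside $E$, the map $q$ is the unramified double covering $Z\setminus\Sigma\to K\setminus E$.
\end{setup}

The following is the classical fact that Kummer manifolds are simply connected [Sp56]. We recall the argument.

\begin{lemma}\label{K1}
$K$ is simply connected.
\end{lemma}

\begin{proof}
Differentiably, $K\setminus E$ is the quotient of the simply connected space $\bP^1\times(V\setminus\frac12\Lambda)$ by the free action of the group $G$ of all maps $v\mapsto\lambda\pm v$, $\lambda\in\Lambda$. So $G=\pi_1(K\setminus E)$ maps onto $\pi_1(K)$. The conjugacy class of the reflection $v\mapsto\lambda-v$ is represented by the image of a small half circle about $\lambda/2$ in a complex line of $\sV_z$. This image is a small loop around $E$, and it bounds a disc in $K$. The reflections generate $G$.
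\end{proof}

\begin{setup}\label{setX}
Rationally, the cohomology of $K$ is the $\iota$-invariant part of that of $\hat Z$. So there is a unique class $\bar c=(\bar c_1,\dots,\bar c_g)\in H^2(K,\Lambda_\bQ^g)$ with
$$q^*\bar c=\sigma^*c.$$
It is admissible by Lemma \ref{adm}(3). Consider the linear form
$$\psi:\Lambda_\bQ^g\to\bQ,\qquad\psi(v_1,\dots,v_g)=\mu_1^*(v_1).$$
We have $\psi(c)=\beta_1\cup\beta_1=0$, hence $\psi(\bar c)=0$.

The affine hyperplane $\{\psi=1\}$ contains a basis of $\Lambda_\bQ^g$, and this space has dimension $4kg\le8k^2\le2^{4k}$. So we can attach to each $E_a$ a vector $w_a$ with $\psi(w_a)=1$, in such a way that the $w_a$ span $\Lambda_\bQ^g$. Put
$$c'=\bar c+\sum_ac_1(\sO_K(E_a))\otimes w_a.$$
This class is admissible by Lemma \ref{adm}(1), and
$$\psi(c')=c_1(\sO_K(E)).\eqno(**)$$

Let $\Gamma\subset\Lambda_\bQ^g$ be the image of $H_2(K,\bZ)$ under $c'$. A line in a fibre of $E_a\to\bP^1$ comes from a curve contracted by $\sigma$, so $c'$ takes the value $-2w_a$ on it. Thus $\Gamma$ is finitely generated and spans $\Lambda^g_\bQ$, that is, it is a lattice. By Lemma \ref{K1} we have $H^2(K,\Gamma)={\rm Hom}(H_2(K,\bZ),\Gamma)$, so we may view $c'$ as an admissible class in $H^2(K,\Gamma)$.

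We let $X\to K$ be a manifold given by Proposition \ref{torsor} for this class, and we let $U\subset X$ be the preimage of $K\setminus E$. Its dimension is
$$n=1+2k(g+1).$$
\end{setup}

\begin{lemma}\label{X1}
$X$ is simply connected.
\end{lemma}

\begin{proof}
Consider the homotopy sequence
$$\pi_2(K)\to\pi_1(W/\Gamma)=\Gamma\to\pi_1(X)\to\pi_1(K)=1.$$
By Hurewicz, $\pi_2(K)=H_2(K,\bZ)$. By Proposition \ref{torsor}(2), the first map is the evaluation of $c'$, up to sign. It is onto by the definition of $\Gamma$.
\end{proof}

\begin{theorem}\label{thmX}
\begin{enumerate}
\item If $F:C\to X$ is a curve of degree $0$, then $C$, or an unramified double covering of $C$, has a non-constant map to some $Z_z$.
\item If $F:C\to X$ is a curve of degree $d>0$, then $F(C)\subset U$ and $\gamma(C)\ge g$. Moreover $F^*T_X$ is a successive extension of $n-1$ line bundles of degree $d$ and one of degree $2d$.
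\item Statement {\rm (3)} of Theorem \ref{main} holds for $X$ and $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) together. Let $F$ be a curve of degree $d\geq 0$, and let $f:C\to K$ be its projection. If $f$ is constant, then $d=0$ and $F$ is a curve in a finite covering of some $(Z_z)^g$, so (1) holds. Assume from now on that $f$ is not constant. Proposition \ref{torsor}(3) gives $\int_Cf^*c'=0$, and so by $(**)$
$$\deg f^*\sO_K(E)=0.$$

Suppose that $f(C)\subset E_a$ for some $a$. The other components of $E$ are disjoint from $E_a$, so every $\sO_K(E_b)$, including $\sO_K(E_a)$, has degree $0$ on $C$. Hence $\int_Cf^*\bar c=0$. Now $f$ lifts to $\sigma^{-1}(\Sigma_a)$, and $\theta$ vanishes on $\Sigma_a\simeq\bP^1$. Therefore
$$0=\int_Cf^*\bar c_1=-d\lambda_1,$$
and $d=0$. Thus $f(C)$ lies in a fibre of $E_a\to\bP^1$. But $\sO_K(E_a)$ is negative on this fibre, a contradiction.

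So $f(C)$ is not contained in $E$. Its intersection number with $E$ being zero, it is disjoint from $E$. In particular $F(C)\subset U$ and $\int_Cf^*\bar c=0$. Let $\tilde C\to C$ be the unramified double covering induced by $q$; it may be disconnected. We obtain a map
$$\tilde f:\tilde C\to Z\setminus\Sigma$$
which is equivariant for the covering involution and $\iota$, and is non-constant on each component. It has total degree $2d$, and
$$\int_{\tilde C}\tilde f^*c=2\int_Cf^*\bar c=0.$$

If $d=0$, then $\tilde f$ maps to a fibre $Z_z$, and (1) is proved. If $d>0$, then by Lemma \ref{lower} the $2g$ classes $\tilde f^*\alpha_i,\tilde f^*\beta_i$ are linearly independent. Since $\iota^*\theta=-\theta$, they lie in the anti-invariant part of $H^1(\tilde C,\bQ)$. This part has dimension $b_1(\tilde C)-b_1(C)$, which equals $2\gamma(C)$ if $\tilde C$ is disconnected and $2\gamma(C)-2$ otherwise. In either case $\gamma(C)\ge g$.

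The involution $\iota$ acts by $-1$ on $T_{Z/\bP^1}=\sV_Z$. Hence on $K\setminus E$ we have $T_{K/\bP^1}=\sV_K\otimes\eta$, where $\eta$ is the $2$-torsion line bundle of the double covering. So $T_X|U$ has a filtration with quotients
$$\sV_U^{\oplus g},\qquad\sV_U\otimes\eta,\qquad\pi^*T_{\bP^1}.$$
This completes the proof of (2).

For (3), choose points $y_j\in Z\setminus\Sigma$ lying over the images of the $x_j$ in $K\setminus E$. Lemma \ref{exist} gives a curve $f_0:C\to Z\setminus\Sigma$ of degree at least $2\gamma(C)+1+r$, with $f_0(p_j)=y_j$ and $\int_Cf_0^*c=0$. Then $f=q\circ f_0$ avoids $E$, so
$$\int_Cf^*c'=\int_Cf_0^*c=0.$$
By Proposition \ref{torsor}(4), $f$ has a lift sending each $p_j$ to $x_j$. For $r=0$ the last assertion of Lemma \ref{exist} makes $f$ an embedding, and then its lift is one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k\ge\max(2,g/2)$ and choose $\Lambda$ as in Lemma \ref{generic}. The manifold $X$ is simply connected by Lemma \ref{X1}. By Theorem \ref{thmX}(1) it has no curves of degree $0$. Now (1) and (2) follow from Theorem \ref{thmX}(2), and (3) is Theorem \ref{thmX}(3). For the last assertion take $Y$ instead of $X$, and use Proposition \ref{propY} in the same way.
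\end{proof}

If we only wish to exclude rational curves, Lemma \ref{generic} is not needed.

\begin{corollary}\label{five}
There is a simply connected compact complex manifold $X$ of dimension $5$ without rational curves which has the following properties. Every elliptic curve $C$ embeds in $X$ with $T_X|C$ ample. Moreover, there is a dense Zariski open set, every finite subset of which lies in the image of a map $f:C\to X$ with $f^*T_X$ ample.
\end{corollary}

\begin{proof}
Take $k=g=1$ and any lattice. Tori contain no rational curves, so Theorem \ref{thmX}(1) excludes rational curves of degree $0$, and Theorem \ref{thmX}(2) excludes those of positive degree. The curves constructed in the proof of Theorem \ref{thmX}(3) have positive degree, so $T_X$ is ample on them.
\end{proof}

\section{Computing invariants}

We finally compare the manifolds of Theorem \ref{main} with the other criteria in [Pe06]. In this section $X$ is the simply connected manifold of dimension $n$ constructed in the proof of that theorem. The argument for (2) below is the one used in [Pe06, 5.4].

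\begin{proposition}\label{inv}
\begin{enumerate}
\item The anticanonical degree of every curve in $X$ is a positive multiple of $n+1$.
\item For every line bundle $L$ on $X$ there is an $m_0$ such that
$$H^0(X,((\Omega^1_X)^{\otimes m}\otimes L)^{\otimes N})=0$$
for all $m\ge m_0$ and $N\ge1$. For $L=\sO_X$ one can take $m_0=1$.
\item Every irreducible Moishezon subvariety of $X$ of positive dimension is a curve of geometric genus at least $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thmX}(2), the anticanonical degree is $(n+1)d$.

(2) Fix a curve $f:C\to X$ of degree $d$, and let $md>\deg f^*L$. Suppose that $\sE=((\Omega^1_X)^{\otimes m}\otimes L)^{\otimes N}$ has a non-zero section. Let $j$ be the smallest of its vanishing orders at the points of $f(C)$. Then its $j$-jet gives a non-zero section of $f^*(S^j\Omega^1_X\otimes\sE)$. But this bundle is a successive extension of line bundles of degree at most
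$$-jd+N(\deg f^*L-md)<0,$$
a contradiction.

(3) A Moishezon subvariety is the image of a generically finite map $S\to X$ from a projective manifold. If $\dim S\ge2$, a general point of $S$ lies on a curve contained in a fibre of $S\to\bP^1$. This would give a curve of degree $0$ in $X$. So $\dim S=1$, and Theorem \ref{main}(2) applies.
\end{proof}

\begin{remark}
(1) Thus $X$ satisfies the hypothesis of Mumford's conjecture [Pe06, 5.1]. It also satisfies the vanishing condition of [Pe06, 5.2] for every line bundle. For $g=1$ it contains an elliptic curve with ample normal bundle, so [Pe06, 3.4] does not extend to simply connected compact complex manifolds. For $g\ge2$ all its Moishezon subvarieties of positive dimension are of general type. Yet the tangent bundle of $X$ is ample on all curves, and the curves connect any finite set of general points.

(2) We do not know whether the two halves of Theorem \ref{main} can be combined, that is, whether $X$ can be simply connected with $U=X$. Nor do we know whether the dimension in Corollary \ref{five} can be lowered to $3$.
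\end{remark}

\end{document}
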